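# Near-Optimal Running Time for Local Effective Resistance Computation

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to polylogarithmic factors, the running time needed to approximate the effective resistance (ER) between two vertices $s,t$ of a graph. Let $\kappa$ bound the condition number of the normalized Laplacian, and let $d=\min\{d_s,d_t\}$. First, we compute an $\epsilon$-approximation in time $\tilde O(\kappa\min\{\epsilon^{-2},(d/\epsilon)^{2/3}\})$, improving the $\tilde O(\kappa^3\sqrt d/\epsilon)$ bound of Yang, Li, Liao and Wang (COLT 2025). Second, we prove a matching lower bound in all three parameters. Finally, our main tool is a local Laplacian solver that runs in nearly linear time. It computes a $\xi$-approximate PageRank vector of support volume $O(1/\xi)$ in time $\tilde O(1/\xi)$. This improves the $\xi^{-1-o(1)}$ bound of Li, Xu, Yang and Zhou (2026) and answers a question of Cui, Wei and Yang (2026).

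## 1 Introduction

Let $G=(V,E)$ be a connected, simple, unweighted graph with $m$ edges and Laplacian $L$. The effective resistance of distinct vertices $s,t$ is $R=\chi^TL^\dagger\chi$, where $\chi=e_s-e_t$. It is a basic quantity in sparsification, clustering and flow algorithms. We study how quickly it can be estimated without reading the whole graph.

**Definition.** A number $\hat R$ is an *$\epsilon$-approximation* of $R$ if $|\hat R-R|\le\epsilon R$.

We work in the adjacency model, where degree, neighbor and random-vertex queries take unit time, as do arithmetic operations. The algorithm is given an upper bound $\kappa$ on the condition number $\kappa(\mathcal L)$ of the normalized Laplacian. The notation $\tilde O$ hides polylogarithmic factors in $\kappa$ and in the inverse accuracy and teleportation parameters. In our bounds it hides no dependence on the size of $G$.

**Online-computation algorithms.** Yang et al. (2025) combined deterministic search with random walks to obtain time $\tilde O(\kappa^3\sqrt d/\epsilon)$. They asked how $\kappa$ and $\epsilon$ interact in the complexity of the problem. Our first result is the following.

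**Theorem 1.** For every $\epsilon\in(0,1)$, an $\epsilon$-approximation of $R$ can be computed with probability at least $2/3$ in time
$$\tilde O\big(\kappa\cdot\min\{\epsilon^{-2},(d/\epsilon)^{2/3}\}\big).$$

The minimum never exceeds $\sqrt d/\epsilon$, which is a weighted geometric mean of its two terms. Taking medians amplifies the success probability.

*Table 1: Single-pair ER with relative error $\epsilon$, omitting logarithms. Work from 2026 is discussed after Theorem 3.*

| Method | Time |
|---|---|
| Yang and Tang (2023) | $\kappa^3/\epsilon^2$ |
| Yang et al. (2025) | $\kappa^3\sqrt d/\epsilon$ |
| Kwok et al. (2025) | $\kappa^{5/2}\sqrt d/\epsilon$ |
| Cui et al. (2025) | $\kappa^{7/3}(d/\epsilon)^{2/3}$ |
| This paper, upper and lower bound | $\kappa\min\{\epsilon^{-2},(d/\epsilon)^{2/3}\}$ |

**Lower bounds.** Theorem 1 is optimal up to its logarithmic factors.

**Theorem 2.** There is a constant $c>0$ such that the following holds for all integers $d\ge1$, all $\epsilon\le c$ and all $\kappa\ge1/c$. Any algorithm that outputs an $\epsilon$-approximation with probability at least $2/3$ on all instances with $\kappa(\mathcal L)\le\kappa$ and $\min\{d_s,d_t\}=d$ needs $\Omega(\kappa\min\{\epsilon^{-2},(d/\epsilon)^{2/3}\})$ queries.

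Cui et al. (2026b) already give optimal *query* bounds for additive error, and Theorem 2 is a relative-error counterpart of their lower bound. Our main contribution is the running time.

**Local Laplacian solvers.** The bottleneck is the search phase, for which we prove the following. Here $\mathbf d$ is the degree vector and $D=\operatorname{diag}(\mathbf d)$.

**Theorem 3.** Let $s\in V$, $\xi\in(0,1/2]$ and $\alpha\in(0,1/4]$. In time $\xi^{-1}\operatorname{polylog}(1/(\alpha\xi))$ one can compute, with probability at least $0.99$, a vector $x\ge0$ such that
$$0\le e_s-(L+\alpha D)x\le\xi\mathbf d,\qquad \operatorname{vol}(\operatorname{supp}x)\le48/\xi .$$
If $2m>48/\xi$, then time $\xi^{-1}\operatorname{polylog}(1/\xi)$ suffices for every $\alpha\in[0,1/4]$, including $\alpha=0$.

For $\alpha>0$, the vector $\alpha Dx$ is a $\xi$-approximate PageRank vector in the sense of Andersen et al. (2006), with non-lazy teleportation probability $\alpha/(1+\alpha)$. For $\alpha>1/4$ their push algorithm already takes time $O(1/\xi)$. Cui et al. (2026a) asked whether time $\tilde O(1/\xi)$ with support volume $O(1/\xi)$ is possible. Theorem 3 shows that it is.

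*Table 2: Local PageRank.*

| Method | Time |
|---|---|
| Andersen et al. (2006) | $O(1/(\alpha\xi))$ |
| Wei and Yang (2026) | $\tilde O(1/\xi^2)$ |
| Cui et al. (2026a), Zhou (2026) | $\tilde O(1/(\sqrt\alpha\,\xi))$ |
| Li et al. (2026) | $\xi^{-1-o(1)}$ |
| This paper | $\tilde O(1/\xi)$ |

Cui et al. (2026a) use their PageRank algorithm to improve on the earlier rows of Table 1. Li et al. (2026) leave ER to future work, but their algorithm should give Theorem 1 with an extra subpolynomial factor. We regard that as the bound to beat, and we replace that factor by a polylogarithm.

### 1.1 Technique overview

Once the relevant region of the graph is known, a Laplacian solver handles it in nearly linear time. The difficulty is finding the region. Random walks find it but revisit vertices too often, while repeated solves may reveal only one new vertex each.

We explore with walks whose segments are reused. A *jump* of length $2^{i+1}$ consists of two jumps of length $2^i$, joined by a random matching at their common endpoint. Every level has only polylogarithmically many jumps per edge. If completed jumps are stored, the cost of exploration is therefore nearly linear in the number of walks and the volume discovered.

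These walks are highly dependent, and the discovered set depends on the matchings. We handle this by studying the *deterministic* set of vertices that are unlikely to be discovered. For any fixed killing rates, the jumps approximate the killed random walk spectrally. Comparing two choices of rates shows that the rarely discovered vertices of high potential can carry little mass. An iteration over level sets, in the style of De Giorgi, then halves the maximum potential in logarithmically many rounds.

### 1.2 Related Work

**Local graph algorithms.** Local ER estimation goes back to Andoni et al. (2019) and Peng et al. (2021). Our estimator follows the search-then-sample scheme of Lofgren et al. (2016), which Cui et al. (2025, 2026a) and Yang et al. (2025) applied to ER. Li and Yang (2026) also split $R$ into a sparse part and a residual energy. Solving linear systems on the explored set is central to Wei and Yang (2026).

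**Lower bounds for ER computation.** Besides Cui et al. (2026b), the known bounds include $\Omega(1/\epsilon)$ (Yang et al., 2025) and $\Omega(\kappa)$ (Cai et al., 2023; Yang et al., 2026).

**Borrowed tools.** The jumps are a randomized, degree-preserving relative of derandomized squaring (Rozenman and Vadhan, 2005). We use the squaring identity of Peng and Spielman (2014), and we bound leverage scores along paths as in Cheng et al. (2015). Storing jumps is the idea behind Hashlife (Gosper, 1984). The rule for adding vertices comes from internal diffusion-limited aggregation (Lawler et al., 1992).

## 2 Preliminaries

**Matrix notation.** Vector inequalities are entrywise, and a scalar in such an inequality stands for a constant vector. We write $\|x\|_X^2=x^TXx$, $b(S)=\sum_{v\in S}b_v$, and $z_+=\max\{z,0\}$. The symbols $b_S$ and $X_S$ denote a restriction and a principal submatrix. Vectors on $S$ are extended by zero.

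**Graph notation.** Let $A$ be the adjacency matrix, so that $L=D-A$ and $\mathcal L=D^{-1/2}LD^{-1/2}$. Let $\operatorname{vol}(S)=\mathbf d(S)$. The condition number is $\kappa(\mathcal L)=\lambda_{\max}(\mathcal L)/\lambda_2(\mathcal L)$. Since $1\le\lambda_{\max}\le2$, we have $\lambda_2\ge1/\kappa$.

**Fact 1.** Let $S\subseteq V$, $c\in\mathbb R^S_{>0}$ and $H=L_S+\operatorname{diag}(c_vd_v)$. The entries of $H^{-1}$ are nonnegative. They can only decrease when $c$ increases or $S$ shrinks.

**Fact 2.** Let $M=L+\beta D$ with $\beta\ge0$. Then $(Mz_+)_v\le(Mz)_v$ if $z_v>0$, and $(Mz_+)_v\le0$ otherwise.

Fact 1 follows by expanding $H^{-1}$ as a sum over walks in $S$. Fact 2 holds because the off-diagonal entries of $M$ are nonpositive.

**Fact 3** (Spielman and Teng, 2014). Let $H$ be positive definite, symmetric and diagonally dominant, with $q$ nonzero entries. In time $q\operatorname{polylog}(q/(\zeta p))$ one can compute, with probability $1-p$, a vector $\tilde z$ with $\|\tilde z-H^{-1}b\|_H\le\zeta\|H^{-1}b\|_H$.

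For $H$ as in Fact 1, the entrywise error is then at most $\zeta\|b\|_1/\min_v c_v$.

## 3 Basic representation

We use two representations of $R$. The first separates an explicit part from a residual.

**Lemma 4.** Let $x\in\mathbb R^V$, $r=\chi-Lx$ and $P=\frac12(I+AD^{-1})$. For every integer $T\ge0$,
$$\Big|R-(\chi+r)^Tx-\frac12\sum_{j<T}r^TD^{-1}P^jr\Big|\le\kappa e^{-T/(2\kappa)}\|r\|_{D^{-1}}^2 .$$

The second recovers $R$ from the quantities $R_\alpha=\chi^T(L+\alpha D)^{-1}\chi$.

**Lemma 5.** We have $R_\alpha\le R$ for all $\alpha>0$. For every integer $q\ge2$ there are explicit $\alpha_1,\dots,\alpha_q\in[1/(4q^2\kappa),1/\kappa]$ and weights $\omega_i$ such that $\sum_i|\omega_i|=O(\log q)$ and $|R-\sum_i\omega_iR_{\alpha_i}|\le2^{-q}R$.

Consider a simple random walk from $s$ that dies before each step with probability $\alpha/(1+\alpha)$ and stops on reaching $t$. Let $p$ be the probability that it dies. Let $a$ be its expected number of visits to $s$, including the start, divided by $(1+\alpha)d_s$. Define $p'$ and $a'$ by exchanging $s$ and $t$.

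**Lemma 6.** We have $a,a'\le R_\alpha$. Suppose that $\hat a,\hat a'$ are within $\eta R_\alpha$ of $a,a'$, and that $\hat p,\hat p'\in(0,1]$ are within $\eta$ of $p,p'$. Then
$$\Big|\frac{\hat p'\hat a+\hat p\hat a'}{\hat p+\hat p'-\hat p\hat p'}-R_\alpha\Big|\le4\eta R_\alpha .$$

## 4 Online ER Computation Algorithms

**Theorem 7.** With probability at least $2/3$, one can estimate $R$

- (a) to additive error $\delta\in(0,1)$ in time $\tilde O(\kappa\delta^{-2/3})$;
- (b) to relative error $\epsilon\in(0,1)$ in time $\tilde O(\kappa\epsilon^{-2})$.

A unit flow uses energy at least $1/d_s$ on the edges at $s$, and likewise at $t$, so $R\ge1/d$. Theorem 1 follows by running the faster of (b) and of (a) with $\delta=\epsilon/d$. Part (b) uses Lemmas 5 and 6 with empirical means. Part (a) uses the following algorithm.

**Algorithm 1 (single-pair ER).**

1. Set $n_r=\lceil\delta^{-2/3}\rceil$, $T=\lceil2\kappa\ln(2/\delta)\rceil$ and $\xi=1/(8n_rT)$.
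2. Test by a truncated breadth-first search whether $2m\le48/\xi$. If so, estimate $R=(L_{V\setminus\{t\}}^{-1})_{ss}$ using Fact 3 and stop.
3. *Stage I: search.* Apply Theorem 3 with $\alpha=0$ at $s$ and at $t$. This gives vectors $x^s,x^t$, whose residuals $r^s,r^t$ are probability vectors. Put $x=x^s-x^t$, $r=r^s-r^t$ and $g=D^{-1}r$.
4. *Stage II: sampling.* Sample $n_r$ independent copies of $Z=\frac12\sum_{j<T}(g(X_j)-g(Y_j))$, where $X$ and $Y$ are lazy random walks started from $r^s$ and $r^t$.
5. Return $(\chi+r)^Tx$ plus the mean of the samples.

## 5 Lower Bound for Online Single-Pair ER Computation

Let $h=\lceil(\epsilon^2d)^{-1/3}\rceil$, $\zeta=1000\epsilon h$ and $g=\lfloor\kappa/C\rfloor$, where $C$ is a large constant. If $c$ is small enough, then $\zeta\le1/4$ and $g\ge6$.

Join $s$ to $d$ *middle* vertices. Join each middle vertex to its own $h$ *centers*, and join every center to $t$. For each center $i$ and each $j\le g$, attach a new vertex $a_{ij}$ to $i$ and a new vertex $b_{ij}$ to $t$.

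Now *mark* each center independently with probability $p$. A marked center $i$ chooses a uniform $j$ and adds the edge $a_{ij}b_{ij}$, which is listed last at both endpoints. Let $\mathcal D_\pm$ be the resulting distributions for $p=\frac12\pm\zeta$. In all these graphs $d_s=d\le d_t$.

**Lemma 8.** Every such graph has $\kappa(\mathcal L)\le\kappa$.

**Lemma 9.** An algorithm as in Theorem 2 identifies each of $\mathcal D_+$ and $\mathcal D_-$ with probability at least $0.65$.

**Lemma 10.** Doing so requires $\Omega(g/\zeta^2)$ queries.

Since $\zeta^{-2}=\Theta(\min\{\epsilon^{-2},(d/\epsilon)^{2/3}\})$, these lemmas prove Theorem 2.

## 6 A Nearly Linear-Time Local Solver

Fix $\alpha\in(0,1/4]$ and $\xi\in(0,1/2]$. Let $\ell_0$ be a sufficiently large absolute constant, and let $\ell\ge\ell_0$ be the least integer with $2^\ell\ge(\ell+4)/(\alpha\xi)$. Set
$$N=(\ell+4)/\xi,\qquad k=2\ell,\qquad\rho=2\ell^{15},\qquad\theta=\ell^{-6}.$$
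Then $\ell=O(\log(1/(\alpha\xi)))$ and $4N\le N/\alpha\le2^\ell$.

**Jumps.** A *port* is a triple $p=(v,w,j)$ with $vw\in E$ and $1\le j\le\rho$. Its owner is $o(p)=v$, so $v$ owns $\rho d_v$ ports. Put $\pi_0(v,w,j)=(w,v,j)$ if $j\le\rho/2$. Otherwise put $\pi_0p=p$ and call $p$ *idle*. Let $J_0(p)$ be the one-step walk from $o(p)$ to $o(\pi_0p)$ that uses $p$.

For each $i<k$, let $\sigma_i$ match the ports of each vertex in pairs. The matchings are uniform and independent over all vertices and all $i$. Define
$$\pi_{i+1}=\pi_i\sigma_i\pi_i,\qquad J_{i+1}(p)=J_i(p)\text{ followed by }J_i(\sigma_i\pi_ip).$$
The *jump* $J_i(p)$ is a walk of $2^i$ steps from $o(p)$ to $o(\pi_ip)$. Induction on $i$ gives two properties.

- **(J1)** $\pi_i$ is an involution, and $J_i(\pi_ip)$ is the reverse of $J_i(p)$.
- **(J2)** For each $j\le2^i$, the map sending $p$ to the port used in step $j$ of $J_i(p)$ is a permutation of the ports.

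A *trajectory* consists of phases $i=0,\dots,k-1$. In phase $i$ it does nothing with probability $1/2$. Otherwise it picks a uniform port $p$ of its current vertex and follows $J_i(p)$. These choices are fresh for each trajectory, while the matchings are shared within one run of the next algorithm.

**Algorithm 2 (Explore$(b)$, for $b\ge0$ with $0<\|b\|_1\le N$).** Start with $W=\emptyset$, repeat the following $\lceil\ell^5N\rceil$ times, and return $W$.

1. Draw a start vertex from $b/\|b\|_1$.
2. Follow a trajectory until it ends or first meets a vertex $v\notin W$, possibly its start. In the latter case, say that $v$ *stops* it.
3. If $v$ has now stopped $d_v$ trajectories, add $v$ to $W$.

**Lemma 11.** Explore runs in time $N\operatorname{poly}(\ell)$ and returns $W$ with $\operatorname{vol}(W)\le\lceil\ell^5N\rceil$.

The next lemma is the heart of the analysis.

**Lemma 12.** Let $8\le\Lambda\le2^\ell$, $1/\Lambda\le\beta\le1/2$ and $M=L+\beta D$. Let $b$ be an input to Explore with $y:=M^{-1}b\le\Lambda$. For $\lambda\ge\Lambda/4$ and $\Delta=\Lambda/(4\ell)$, put
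$$S=\{v:y_v>\lambda\},\qquad B=\{v:\ y_v>\lambda+\Delta,\ \Pr[v\in\mathrm{Explore}(b)]<\ell^{-13}\}.$$
Then $\operatorname{vol}(S)\le4b(S)$. Moreover, every $\mu\ge0$ supported on $B$ with $M^{-1}\mu\le\Lambda$ satisfies $\mu(B)\le b(S)/4$.

We also need two routines based on Fact 3. Each fails with probability at most $2^{-\ell}$.

**Lemma 13 (Sweep).** Let $M$ and $b$ be as in Lemma 12, and let $\operatorname{vol}(W)\le N\operatorname{poly}(\ell)$. In time $N\operatorname{poly}(\ell)$ one can compute $z\ge0$ supported on $W$ such that $b'=b-Mz$ satisfies $b'\ge0$ and $b'(W)\le1/100$.

**Lemma 14 (Prune).** Let $x^0\ge0$ have support volume at most $N\operatorname{poly}(\ell)$ and satisfy $0\le e_s-(L+\alpha D)x^0\le\xi\mathbf d$. In time $N\operatorname{poly}(\ell)$ one can compute $\hat x\ge0$ of support volume at most $4/\xi$ with $0\le e_s-(L+\alpha D)\hat x\le6\xi\mathbf d$.

**Algorithm 3 (local solver).**

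1. Set $b=Ne_s$ and $x=0$.
2. For each *stage* $\Lambda=2^\ell,2^{\ell-1},\dots,8$, put $M=L+(\alpha+1/\Lambda)D$ and perform $\ell$ *rounds* as follows, skipping a round if $b=0$:
   - Let $W$ be the union of $\ell^{14}$ independent runs of Explore$(b)$.
   - Compute $z$ by Sweep, and set $b\leftarrow b-Mz$ and $x\leftarrow x+z$.
3. Return Prune$(x/N)$.

## 7 Conclusion

The local time complexity of single-pair ER is $\tilde\Theta(\kappa\min\{\epsilon^{-2},(d/\epsilon)^{2/3}\})$, and local PageRank can be computed in nearly linear time. The logarithmic factors in our solver are large, with an exponent near $40$, and we have not optimized them. Finding a practical or deterministic nearly linear-time solver remains open.

## A Guideline of the Appendix

Appendix B proves a concentration bound for random matchings. Appendix C analyzes Explore, and Appendix D deduces Theorem 3. Appendix E proves the results of Sections 3 and 4. Appendix F proves the lemmas of Section 5.

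## B Concentration for Random Matchings

We use the following form of Theorem 2.7 of Huang and Tropp (2021). Consider a finite reversible Markov process with jump rates $w(z,z')$ and spectral gap at least $1$. Let $F$ map states to symmetric $n\times n$ matrices, and suppose that $\frac12\sum_{z'}w(z,z')(F(z')-F(z))^2\preceq vI$ for all $z$. Then, under the stationary law,
$$\Pr[\|F-\mathbb EF\|>\lambda\sqrt v]\le6ne^{-\lambda}\qquad(\lambda>0).$$

**Lemma 15.** Partition a finite set into blocks of even size at least $\rho$. Let the vectors $x_p\in\mathbb R^n$ sum to zero on each block, with $\sum_px_px_p^T\preceq I$ and $\|x_p\|^2\le\omega$. Let $\sigma$ be an independent uniform perfect matching on each block. With probability at least $1-6ne^{-\lambda}$,
$$\Big\|\sum_px_{\sigma p}x_p^T\Big\|\le\frac1{\rho-1}+4\lambda\sqrt\omega .$$

*Proof.* Let $F(\sigma)$ be the sum, which is symmetric. In a block of size $b$ we have $\mathbb Ex_{\sigma p}=-x_p/(b-1)$. Hence $\|\mathbb EF\|\le1/(\rho-1)$.

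For every unordered pair $\{p,q\}$ in a block of size $b$, exchange the labels $p$ and $q$ at rate $1/b$. The corresponding walk on permutations has spectral gap $1$ (Diaconis and Shahshahani, 1981). Taking products and passing to matchings does not decrease the gap.

An exchange with $q=\sigma p$ changes nothing. Any other exchange adds $uw^T+wu^T$ to $F$, where $u=x_q-x_p$ and $w=x_{\sigma p}-x_{\sigma q}$. We have
$$(uw^T+wu^T)^2\preceq2\|w\|^2uu^T+2\|u\|^2ww^T\preceq16\omega\sum_{j\in\{p,q,\sigma p,\sigma q\}}x_jx_j^T .$$
Each index $j$ occurs for fewer than $2b$ pairs. So the cited theorem applies with $v=16\omega$. ∎

## C Theoretical Analysis of Algorithm 2

**Proof of Lemma 11.** Each $v\in W$ has stopped $d_v$ trajectories, which gives the volume bound. When $v$ joins $W$, we read its adjacency list and sample its $k$ matchings, in time $O(k\rho d_v)$.

We keep a table of values $\pi_ip$ for jumps already followed to their end. To follow $J_i(p)$, first look it up. If it is absent, follow its two halves recursively, or its single step if $i=0$, and store the result. The recursion aborts at the first vertex outside $W$.

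There are at most $k\rho\operatorname{vol}(W)$ table entries. Every unsuccessful lookup either creates an entry or is aborted, and at most $k$ calls are aborted per trajectory. Every successful lookup is made directly by a trajectory, or is one of the two children of an unsuccessful one. The total time is therefore $N\operatorname{poly}(\ell)$. ∎

In the analysis we regard all matchings as sampled in advance. All constants in $O(\cdot)$ are absolute.

### C.1 Jumps with fixed killing rates

Fix a nonempty set $S$ with $|S|\le2^\ell$ and rates $c\in[2^{-\ell},1]^S$, both independent of the matchings. Put $H=L_S+\operatorname{diag}(c_vd_v)$. In Sections C.1 and C.2, $D$ means $D_S$.

The *weight* of a walk is $0$ if it visits a vertex outside $S$. Otherwise it is the product of $1-c_v$ over its idle steps, where $v$ is the vertex of the step. For a port $p$ owned by a vertex of $S$, let $a_i(p)\in\mathbb R^S$ be the weight of $J_i(p)$ times $e_{o(\pi_ip)}$. Summing over these ports, define
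$$A_i=\frac1\rho\sum_pa_i(p)e_{o(p)}^T,\qquad M_i=D-A_i,\qquad K_i=D-A_iD^{-1}A_i .$$
Each $A_i$ is nonnegative, and it is symmetric by (J1). Also $M_0=H/2$.

**Lemma 16.** With probability at least $0.99$, we have $0\prec M_i\preceq\frac32D$ for all $i\le k$, and
$$(1-\theta)K_i\preceq M_{i+1}\preceq(1+\theta)K_i\qquad\text{for all }i<k.\tag{1}$$

*Proof.* We have $0\prec M_0\preceq\frac32D$ because $L_S\preceq2D$ and $c\le1$. If $0\prec M_i\preceq\frac32D$, then the eigenvalues $\gamma$ of $D^{-1/2}A_iD^{-1/2}$ lie in $[-\frac12,1)$. Hence $0\prec K_i\preceq D$, and (1) at level $i$ gives $0\prec M_{i+1}\preceq\frac32D$. It therefore suffices to prove (1) at level $i$, after conditioning on lower-level matchings for which it holds at all earlier levels.

*Step 1: the inverse of $K_i$.* For $\gamma\in[-\frac12,1)$ we have $\frac1{1-\gamma^2}\le\frac1{2(1-\gamma)}+1$. Thus $K_j^{-1}\preceq\frac12M_j^{-1}+D^{-1}$ for $j\le i$. Iterating with (1) and using $(1-\theta)^{-k}\le2$ gives
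$$K_i^{-1}\preceq2^{1-i}H^{-1}+4D^{-1}.\tag{2}$$

*Step 2: a single jump.* Let $g_p=e_{o(p)}-a_i(p)$. We claim that $\|g_p\|_{H^{-1}}\le2\cdot2^{i/2}$. Take any $f\in\mathbb R^S$ with
$$f^THf=\sum_{vw\in E}(f_v-f_w)^2+\sum_vc_vd_vf_v^2=1 .$$
Let a walker follow $J_i(p)$, dying with probability $c_v$ at each idle step at $v$. Let $X$ be the vertex where it dies, first leaves $S$, or finishes. Then
$$g_p^Tf=\mathbb E[f_{o(p)}-f_X]+\mathbb E[f_X\mathbf 1_{\text{dies}}].$$
A simple path of at most $2^i$ edges joins $o(p)$ to $X$. By Cauchy–Schwarz, the first term is at most $2^{i/2}$ in absolute value.

Let $q_j$ be the probability of dying in step $j$. If that step is idle at $v$, then $q_j\le c_v$ and $|f_v|\le c_v^{-1/2}$. So the second term is at most $\sum_j\sqrt{q_j}\le2^{i/2}$ in absolute value. This proves the claim.

Since $\|g_p\|^2_{D^{-1}}\le2$, inequality (2) now gives $\|g_p\|_{K_i^{-1}}\le4$.

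*Step 3: concentration.* The mean of $a_i(p)$ over the ports of $v$ is $A_ie_v/d_v$. Let $z_p$ be $a_i(p)$ minus this mean. Then $z_p$ is the mean of $g$ over the ports of $o(p)$, minus $g_p$. Hence $\|z_p\|_{K_i^{-1}}\le8$.

By (J1), $\frac1\rho\sum_pa_i(p)a_i(p)^T\preceq D$. Therefore $\frac1\rho\sum_pz_pz_p^T\preceq K_i$.

The jump $J_{i+1}(\pi_ip)$ is the reverse of $J_i(p)$ followed by $J_i(\sigma_ip)$. Consequently
$$A_{i+1}=\frac1\rho\sum_pa_i(\sigma_ip)a_i(p)^T=A_iD^{-1}A_i+\frac1\rho\sum_pz_{\sigma_ip}z_p^T .$$
Apply Lemma 15 to $x_p=(\rho K_i)^{-1/2}z_p$, with $\omega=64/\rho$ and $\lambda=\ell$. Its bound is $O(\ell^{-6.5})\le\theta$, which proves (1) at level $i$. The failure probability over all levels is at most $6k2^\ell e^{-\ell}\le0.01$. ∎

For $b\ge0$, define
$$T_i=\tfrac12(I+A_iD^{-1}),\qquad f_0=b_S,\qquad f_{i+1}=T_if_i .$$
Given the matchings, $f_i(v)$ is the expected weight at $v$ after $i$ phases of a trajectory started from the measure $b$.

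**Lemma 17.** Let $u=H^{-1}b_S$ and $\mathcal E=b_S^Tu$. On the event of Lemma 16:

- (a) $\sum_{i<k}2^{i-2}\|f_i\|_{D^{-1}}^2=(1\pm O(k\theta))\mathcal E$.
- (b) For $i<k$ there is a vector $h_i$ with $f_i\le2^{1-i}Du+h_i$ and $2^i\|h_i\|^2_{D^{-1}}=O(k^2\theta^2)\mathcal E$.

*Proof.* Write $|g|_i^2=2^i\|g\|^2_{M_i^{-1}}$. The identity $\frac{(1+\gamma)^2}{1-\gamma^2}=\frac2{1-\gamma}-1$ and (1) give, for every $g$,
$$|T_ig|_{i+1}^2=(1\pm2\theta)\big(|g|_i^2-2^{i-1}\|g\|_{D^{-1}}^2\big).\tag{3}$$

Set $h_i=f_i-2^{1-i}M_iu$, so that $h_0=0$. Since $T_iM_i=K_i/2$,
$$h_{i+1}=T_ih_i+2^{-i}(K_i-M_{i+1})u .$$
From $K_j\preceq2M_j$ and (1) we get $u^TK_iu=O(2^i\mathcal E)$. By (1) again, the last term has $|\cdot|_{i+1}$-norm $O(\theta\sqrt{\mathcal E})$. Together with (3), this gives $|h_i|_i=O(k\theta\sqrt{\mathcal E})$ for all $i\le k$. Part (b) follows from $M_i\preceq\frac32D$ and $M_iu\le Du$.

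For (a), note that $|f_0|_0^2=2\mathcal E$. Telescoping (3) gives
$$2\mathcal E=\sum_{i<k}2^{i-1}\|f_i\|_{D^{-1}}^2+|f_k|_k^2\pm O(k\theta)\mathcal E .$$
Finally, $u^TM_ku\le\frac32u^TDu\le\frac32\,2^\ell\mathcal E$. Hence
$$|f_k|_k^2\le2^{3-k}u^TM_ku+2|h_k|_k^2=O(2^{-\ell}+k^2\theta^2)\mathcal E=O(k\theta)\mathcal E.\qquad∎$$

### C.2 Proof of Lemma 12

Summing $My=b$ over the level set $S$ gives
$$b(S)\ge\beta\lambda\operatorname{vol}(S)\ge\operatorname{vol}(S)/4 .$$
In particular $|S|\le4N\le2^\ell$. We may assume that $S\ne\emptyset$.

Fix $\mu$ as in the statement. The objects $S$, $B$ and $\mu$ are deterministic. We bound $\mu(B)$ using one auxiliary run of Explore$(b)$, with output $W$.

*Step 1: extra killing on $B$ lowers the energy.* Put $\nu=\mu/(8\ell\Lambda)$. By Fact 1, $0\le M_S^{-1}\nu\le1/(8\ell)$. Therefore $\nu_v\le M_{vv}/(8\ell)\le d_v/2$.

Apply Section C.1 twice, with rates $c_v=\beta$ and $c'_v=\beta+\nu_v/d_v$. Primes refer to the second choice. Thus $H=M_S$ and $H'=M_S+\operatorname{diag}(\nu)$.

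By Fact 1, $0\le u'\le u\le y\le\Lambda$, and so $\mathcal E'\le\mathcal E\le\Lambda b(S)$. Since $y\le\lambda$ outside $S$, we have $M_S(y_S-u)\le\lambda M_S\mathbf 1$. Hence $u\ge y-\lambda>\Delta$ on $B$. Moreover,
$$u-u'=M_S^{-1}\operatorname{diag}(\nu)u'\le\Lambda/(8\ell)=\Delta/2 .$$
It follows that
$$\mathcal E-\mathcal E'=\sum_v\nu_vu_vu'_v\ge\frac{\Delta^2}2\nu(B)=\frac{\Lambda\,\mu(B)}{256\,\ell^3}.\tag{4}$$
In particular, $\nu(B)\le32\ell^2b(S)/\Lambda$.

*Step 2: choosing an outcome of the run.* Given the matchings and a set $U$, consider a fresh trajectory started from $b/\|b\|_1$. Let $q(U)$ be $\|b\|_1$ times the probability that it visits $S\setminus U$ before visiting any vertex outside $S$. This quantity decreases as $U$ grows.

Condition on all matchings and on the earlier trajectories of the run. If the current set is $U$, the next trajectory is stopped by a vertex of $S$ with probability at least $q(U)/\|b\|_1$. Always $U\subseteq W$, and the vertices of $S$ stop at most $\operatorname{vol}(S)$ trajectories in total. Therefore
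$$\mathbb E\,q(W)\le\ell^{-5}\operatorname{vol}(S)\le4\ell^{-5}b(S).$$
By the definition of $B$, we also have $\mathbb E\,\nu(W)\le\ell^{-13}\nu(B)$.

By Markov's inequality and a union bound, there is an outcome in which the event of Lemma 16 holds for both $c$ and $c'$, and
$$q(W)\le16\ell^{-5}b(S),\qquad\nu(W)\le128\,\ell^{-11}b(S)/\Lambda.\tag{5}$$
Fix such an outcome.

*Step 3: trajectories lose little extra weight.* We have $0\le f_i'\le f_i$. The norm $\|f_i-f'_i\|_1$ is the expected difference between the two weights of the first $i$ phases of a fresh trajectory, started from the measure $b$.

If these phases leave $S$, both weights are zero. The trajectories whose first $i$ phases stay in $S$ but not in $W$ contribute at most $q(W)$.

It remains to treat trajectories whose first $i$ phases stay in $S\cap W$. Let $\phi_j(p)$ be the sum of $2\nu_v/d_v$ over the idle steps of $J_j(p)$ at vertices $v\in W$. By (J2),
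$$\sum_p\phi_j(p)=2^j\rho\,\nu(W).$$
Since $(1-c'_v)/(1-c_v)\ge1-2\nu_v/d_v$, a jump $J_j(p)$ inside $S\cap W$ loses at most a fraction $\min\{1,\phi_j(p)\}$ of its weight when $c$ is replaced by $c'$. The expected unprimed weight that takes $J_j(p)$ in phase $j$ is $f_j(o(p))/(2\rho d_{o(p)})$. So these trajectories contribute at most
$$\sum_{j<i}\sum_p\frac{f_j(o(p))}{2\rho d_{o(p)}}\min\{1,\phi_j(p)\}\le\frac12\sum_{j<i}\|f_j\|_{D^{-1}}\sqrt{2^j\nu(W)}=O\big(k\sqrt{\mathcal E\,\nu(W)}\big).$$
Here we used Cauchy–Schwarz, the bound $\min\{1,\phi\}^2\le\phi$, and Lemma 17(a). With (5), we obtain
$$\|f_i-f'_i\|_1=O(\ell^{-4.5})\,b(S)\qquad(i<k).\tag{6}$$

*Step 4: comparing the energies.* Apply Lemma 17(a) to both choices of rates, and then Lemma 17(b) with $u\le\Lambda$:
$$\begin{aligned}\mathcal E-\mathcal E'&\le\sum_{i<k}2^{i-1}f_i^TD^{-1}(f_i-f'_i)+O(k\theta)\mathcal E\\&\le\sum_{i<k}\Big(\Lambda\|f_i-f'_i\|_1+2^{i-1}\|h_i\|_{D^{-1}}\|f_i\|_{D^{-1}}\Big)+O(k\theta)\mathcal E\\&=O(\ell^{-3.5}+k^2\theta)\,\Lambda b(S).\end{aligned}$$
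The last line uses (6). Since $k^2\theta=4\ell^{-4}$, comparison with (4) gives $\mu(B)=O(\ell^{-1/2})b(S)$. This is at most $b(S)/4$ when $\ell_0$ is large enough. ∎

## D Theoretical Analysis of Algorithm 3

**Proof of Lemma 13.** If $W=\emptyset$, take $z=0$. Otherwise let $z^*=M_W^{-1}b_W\ge0$ and $\zeta=1/(600\operatorname{vol}(W))$. By Fact 3, compute $\tilde z$ on $W$ with $\|\tilde z-z^*\|_\infty\le\zeta\beta/3$. Put $z=(\tilde z-\zeta\mathbf 1_W)_+$.

On $W$ we have $|M(\tilde z-z^*)|\le\zeta\beta\mathbf d\le\zeta M\mathbf 1_W$. Hence $M(\tilde z-\zeta\mathbf 1_W)\le b$ on $W$, and Fact 2 gives $Mz\le b$ everywhere. Finally, $\|z-z^*\|_\infty\le2\zeta$, so $b'(W)\le6\zeta\operatorname{vol}(W)=1/100$. ∎

**Proof of Lemma 14.** Let $M=L+\alpha D$, $r^0=e_s-Mx^0$ and $W=\operatorname{supp}x^0$. Note that $x^0\le M^{-1}e_s\le1/\alpha$. For rates $c$ on $W$, put
$$x^c=(M_W+\operatorname{diag}(c_vd_v))^{-1}(e_s)_W .$$
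The rates $r^0_v/(d_vx_v^0)$ give exactly $x^0$. We start from the larger rates $c_v=\alpha\xi+r^0_v/(d_vx^0_v)$. By Fact 1,
$$0\le x^c\le x^0,\qquad c_vx^c_v\le2\xi\quad(v\in W).\tag{7}$$

Repeat the following pass. Compute $\tilde x$ on $W$ with $\|\tilde x-x^c\|_\infty\le\alpha\xi^2/3$, and put
$$U=\{v:\tilde x_v>2\xi\},\qquad U'=\{v\in U:c_v\tilde x_v<\xi/2\}.$$
If $\operatorname{vol}(U')>1/\xi$, double $c$ on $U'$. Otherwise return $\hat x=(\tilde x-2\xi)_+$.

On $U$ we have $\frac56\tilde x\le x^c\le\frac76\tilde x$, so doubling preserves (7). On $U'$ we have $\alpha\xi\le c_v<1/4$, so each rate is doubled at most $\ell$ times. There are therefore at most $1+\ell\xi\operatorname{vol}(W)=\operatorname{poly}(\ell)$ passes.

In the last pass, $c_vx_v^c\ge\xi/3$ on $U\setminus U'$. Summing the equations for $x^c$ gives $\sum_vc_vd_vx^c_v\le1$. Hence $\operatorname{vol}(\operatorname{supp}\hat x)=\operatorname{vol}(U)\le4/\xi$.

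The residual $r^c=e_s-Mx^c$ equals $c_vd_vx^c_v$ on $W$ and is at most $r^0$ elsewhere. Thus $r^c\le2\xi\mathbf d$. Since $0\le x^c-\hat x\le3\xi$, we get $e_s-M\hat x\le6\xi\mathbf d$.

For $v\in U$ we have $r^c_v\ge\alpha\xi^2d_v$. Fact 2 and $M\mathbf 1\ge0$ then give
$$(M\hat x)_v\le(M\tilde x)_v\le(Mx^c)_v+\alpha\xi^2d_v\le(e_s)_v .$$
Outside $U$ we have $M\hat x\le0$. So the residual of $\hat x$ is nonnegative. ∎

**Proof of Theorem 3.** In Algorithm 3, the vector $b$ stays nonnegative and its total mass does not increase. We claim that $M^{-1}b\le\Lambda$ at the start of stage $\Lambda$, and that $M^{-1}b\le\Lambda/2$ at its end.

The first stage starts correctly because $N/\alpha\le2^\ell$. By Fact 1, the conclusion of one stage implies the hypothesis of the next.

Fix a stage. Let $b^j$ be the value of $b$ after $j$ rounds, and put
$$y^j=M^{-1}b^j,\qquad\lambda_j=\Lambda/4+j\Delta,\qquad S_j=\{v:y^j_v>\lambda_j\}.$$
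Each round subtracts $z\ge0$ from $y^j$, so $0\le y^{j+1}\le y^j\le\Lambda$.

Condition on $b^j$, and let $B$ be the set of Lemma 12 for $b^j$ and $\lambda_j$. Each vertex of $\{y^j>\lambda_{j+1}\}\setminus B$ is missed by all $\ell^{14}$ runs with probability at most $e^{-\ell}$. There are at most $2^\ell$ such vertices. So $S_{j+1}\subseteq W\cup B$, except with probability $(2/e)^\ell$.

The conclusion of Lemma 12 is a deterministic statement about all admissible $\mu$. It therefore applies to $\mu=(b^{j+1})_B$, for which $M^{-1}\mu\le y^{j+1}\le\Lambda$. Together with Lemma 13, it gives
$$b^{j+1}(S_{j+1})\le\tfrac1{100}+\tfrac14b^j(S_j).$$
Hence $b^\ell(S_\ell)\le\frac1{75}+4^{-\ell}N<\frac14$. The volume bound of Lemma 12 forces $S_\ell=\emptyset$. Since $\lambda_\ell=\Lambda/2$, this proves the claim.

Let $z^\Lambda$ be the sum of the updates in stage $\Lambda$. It equals $y^0-y^\ell$, so $0\le z^\Lambda\le\Lambda$. After the last stage $0\le M^{-1}b\le4$, and so $b\le6\mathbf d$. There are $\ell-2$ stages, which gives
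$$0\le Ne_s-(L+\alpha D)x=b+\sum_\Lambda Dz^\Lambda/\Lambda\le(\ell+4)\mathbf d=N\xi\mathbf d .$$
Thus Lemma 14 applies to $x/N$. The total failure probability is $O(\ell^2(2/e)^\ell)\le0.01$. By Lemmas 11, 13 and 14, a successful execution takes time $N\operatorname{poly}(\ell)$, and we abort any execution that takes longer.

Running Algorithm 3 with $\xi/12$ in place of $\xi$ gives residual at most $\frac12\xi\mathbf d$ and support volume at most $48/\xi$. This proves the first assertion.

Now let $2m>48/\xi$ and $\alpha\in[0,1/4]$. Run the same procedure with $\alpha'=\max\{\alpha,\xi^2/96\}$. It takes time $\xi^{-1}\operatorname{polylog}(1/\xi)$, and its output satisfies $Lx\le e_s$.

For an edge $vw$ with $x_v>x_w$, summing $Lx\le e_s$ over $\{x\ge x_v\}$ shows that $x_v-x_w\le1$. The support of $x$ is a proper subset of $V$ with at most $48/\xi$ vertices, so $x\le48/\xi$. Replacing $\alpha'$ by $\alpha$ therefore adds $(\alpha'-\alpha)Dx$ to the residual, and this vector lies between $0$ and $\frac12\xi\mathbf d$. ∎

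## E Theoretical Analysis of the Online Algorithms

**Proof of Lemma 4.** Since $r\perp\mathbf 1$,
$$R=(Lx+r)^TL^\dagger(Lx+r)=(\chi+r)^Tx+r^TL^\dagger r .$$
Expand $D^{-1/2}r$ in orthonormal eigenvectors of $\mathcal L$, with coefficients $c_i$. Then $c_1=0$, and
$$r^TL^\dagger r=\sum_{i\ge2}\frac{c_i^2}{\lambda_i},\qquad r^TD^{-1}P^jr=\sum_{i\ge2}c_i^2\Big(1-\frac{\lambda_i}2\Big)^j .$$
So the truncation error is $\sum_{i\ge2}c_i^2(1-\lambda_i/2)^T/\lambda_i$. Now use $1/\kappa\le\lambda_i\le2$. ∎

**Proof of Lemma 5.** The same expansion of $D^{-1/2}\chi$ gives $R_\alpha=\sum_{j\ge2}c_j^2/(\lambda_j+\alpha)$, and $R$ is the value of this sum at $\alpha=0$. In particular $R_\alpha\le R$.

Take the Chebyshev nodes $\alpha_i=\kappa^{-1}\sin^2((2i-1)\pi/(4q))$ of $[0,1/\kappa]$. Let $\omega_i$ be the values at $0$ of their Lagrange basis polynomials. The Lebesgue constant of these nodes is $O(\log q)$ (Rivlin, 1974), which bounds $\sum_i|\omega_i|$.

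Let $Q$ interpolate $\alpha\mapsto1/(\lambda+\alpha)$ at the nodes. The polynomial $1-(\lambda+\alpha)Q(\alpha)$ has degree at most $q$, vanishes at the nodes, and equals $1$ at $-\lambda$. Hence, for $\lambda\ge1/\kappa$,
$$\frac1\lambda-\sum_i\frac{\omega_i}{\lambda+\alpha_i}=\frac1\lambda\prod_i\frac{\alpha_i}{\lambda+\alpha_i}\in\Big[0,\frac{2^{-q}}\lambda\Big].$$
Summing over the eigenvalues with weights $c_j^2$ finishes the proof. ∎

**Proof of Lemma 6.** Let $M=L+\alpha D$, $\varphi=M^{-1}\chi$, $X=\varphi_s$ and $Y=-\varphi_t$. Then $R_\alpha=X+Y$.

The entry $(M^{-1})_{vw}$ is the expected number of visits to $w$ by the dying walk from $v$, run without stopping, divided by $(1+\alpha)d_w$. This gives $X=p'(M^{-1})_{ss}\ge0$, and likewise $Y\ge0$.

Splitting the walk from $s$ at its first visit to $t$ gives $X=a-(1-p)Y$. Thus $a=R_\alpha-pY$, and symmetrically $a'=R_\alpha-p'X$. Both are at most $R_\alpha$.

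It follows that $\hat a$ and $\hat a'$ are within $2\eta R_\alpha$ of $R_\alpha-\hat pY$ and $R_\alpha-\hat p'X$, respectively. Therefore
$$\big|\hat p'\hat a+\hat p\hat a'-(\hat p+\hat p'-\hat p\hat p')R_\alpha\big|\le2\eta(\hat p+\hat p')R_\alpha .$$
Divide by $\hat p+\hat p'-\hat p\hat p'\ge\max\{\hat p,\hat p'\}$. ∎

**Proof of Theorem 7.** (a) In Step 2 of Algorithm 1, solver accuracy $\zeta$ gives error at most $\zeta R\le2\zeta\kappa$. So $\zeta=\delta/(2\kappa)$ suffices.

Otherwise, both calls to Theorem 3 succeed with probability at least $0.98$. Then $|g|\le\xi$ and $\|r\|^2_{D^{-1}}\le2\xi\le1/\kappa$. The truncation error in Lemma 4 is therefore at most $\delta/2$.

We have $\mathbb EZ=\frac12\sum_{j<T}r^TD^{-1}P^jr$ and $|Z|\le T\xi=1/(8n_r)$. The sample mean has standard deviation at most $n_r^{-3/2}/8\le\delta/8$. By Chebyshev's inequality, its error exceeds $\delta/2$ with probability at most $1/16$. The running time is $\tilde O(1/\xi+n_rT)=\tilde O(\kappa\delta^{-2/3})$.

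(b) Apply Lemma 5 with $q=\lceil\log_2(2/\epsilon)\rceil$, and put $\eta=\epsilon/(8\sum_i|\omega_i|)$. For each $\alpha_i$, estimate $a,p,a',p'$ from $\lceil400q/\eta^2\rceil$ walks per terminal. Raise $\hat p$ and $\hat p'$ to $\eta$ if they are smaller.

The number of visits to the start vertex is geometric, so its standard deviation is at most its mean. By Chebyshev's inequality, all $4q$ estimates satisfy the hypotheses of Lemma 6 with probability at least $0.99$. Combining the resulting estimates of $R_{\alpha_i}$ with weights $\omega_i$ gives error at most $(2^{-q}+4\eta\sum_i|\omega_i|)R\le\epsilon R$.

Each walk has expected length $O(q^2\kappa)$, so the expected total time is $\tilde O(\kappa/\epsilon^2)$. Aborting at ten times this bound adds at most $0.1$ to the failure probability. ∎

## F Proofs for the Lower Bound

**Proof of Lemma 8.** Let $f_t=0$, and write $\mathcal E=f^TLf$. The centers and the vertices $b_{ij}$ are adjacent to $t$, so the sum of $f^2$ over them is at most $\mathcal E$. Their degrees are at most $g+2$, so they contribute $O(g\mathcal E)$ to $f^TDf$.

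Now apply $f_v^2\le2(f_v-f_w)^2+2f_w^2$ along three families of edges: from each $a_{ij}$ to its center, from each middle vertex to its $h$ centers, and from $s$ to its $d$ neighbors. This shows that the vertices $a_{ij}$ contribute $O(g\mathcal E)$, and that the middle vertices and $s$ contribute $O(\mathcal E)$.

Hence $f^TDf=O(g)f^TLf$ on a subspace of codimension one. By Courant–Fischer, $\lambda_2(\mathcal L)=\Omega(1/g)$. So $\kappa(\mathcal L)\le\kappa$ when $C$ is large enough. ∎

**Proof of Lemma 9.** The branch from a middle vertex through one center to $t$ has conductance $1/2$ if the center is unmarked, and $4/7$ if it is marked. If the $j$th middle vertex has $Z_j$ marked centers, then
$$\frac1R=\sum_{j=1}^d\frac{C_j}{1+C_j}\le d,\qquad C_j=\frac h2+\frac{Z_j}{14}.$$
Since $h/2\le1+C_j\le2h$, marking one more center increases $1/R$ by an amount between $1/(56h^2)$ and $1/h^2$.

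There are $dh$ centers. So the means of $1/R$ under $\mathcal D_+$ and $\mathcal D_-$ differ by at least $2\zeta dh/(56h^2)>35\epsilon d$. By the Efron–Stein inequality, each variance is at most $dh/h^4\le(\epsilon d)^2$.

Thus $1/R$ is within $10\epsilon d$ of its mean with probability at least $0.99$. An $\epsilon$-approximation of $R$ determines $1/R$ to within $2\epsilon d$. Comparing $1/\hat R$ with the midpoint of the two means is therefore correct with probability at least $2/3-0.01>0.65$. ∎

**Proof of Lemma 10.** Give the algorithm the graph without the random edges. A query at $a_{ij}$ or $b_{ij}$ reveals only whether the edge $a_{ij}b_{ij}$ is present. Call this a probe of $(i,j)$. All other queries carry no information, and neither do repeated probes or probes at a center whose edge has been found.

After $j<g$ unsuccessful probes at a center, a new probe there succeeds with conditional probability $p/(g-pj)$. For $p\in[\frac14,\frac34]$, this probability lies in $[\frac1{4g},\frac12]$, and its derivative in $p$ is at most $16/g$.

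Each probe therefore adds $O(\zeta^2/g)$ to the Kullback–Leibler divergence between the transcripts under $\mathcal D_+$ and $\mathcal D_-$. Success probability $0.65$ requires total variation distance at least $0.3$. By the chain rule and Pinsker's inequality, this needs $\Omega(g/\zeta^2)$ probes. ∎
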